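\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BB}{\mathbf{B}}

\begin{document}

\title[Divergence of Baras--Goldstein type by convexity]
{On divergence of Baras--Goldstein type\\ for higher-order parabolic equations:\\ a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Higher-order parabolic equations, singular potentials, regular approximations, nonexistence, convexity.}

\begin{abstract}
Baras and Goldstein (1984) showed that regular approximations of the heat equation with a supercritical inverse square potential diverge for nontrivial nonnegative data. Galaktionov and Kamotski (2010) obtained an analogue for
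$$
u_t=-(-\D)^m u+\e^{-2m}q(x/\e)\,u \quad\mbox{in}\quad \Omega\times\mathbb{R}_+ ,
$$
with any $m\ge1$ and data of any sign. If $-(-\D)^m+q$ has an eigenvalue $\Lambda>0$ in $\ren$, and the data are not too close to being orthogonal to the rescaled eigenfunction, then
$$
\|u_\e(t)\|_{L^2(\Omega)}\ge \ee^{Ct/\e^{2m}}\to\infty \quad\mbox{as}\quad \e\to0 .
$$
We give a short self-contained proof of this theorem that uses no spectral analysis of the regularized operators. It rests on one test function and the convexity in time of the squared $L^2$-norm. It yields every $C<\Lambda$, which is the optimal range.
\end{abstract}

\maketitle

\section{Introduction: Baras--Goldstein divergence and its higher-order version}

This note concerns parabolic equations whose potential is too singular for Hardy's inequality to control. Such an equation is studied by smoothing the potential on a scale $\e$, and ``nonexistence'' means that the resulting solutions diverge as $\e\to0$. We first recall the two results behind the present work.

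\subsection{Baras--Goldstein (1984): second-order equations with nonnegative data}

Consider, in a smooth bounded domain $\Omega\subset\ren$ containing the origin, with $N\ge3$, the Dirichlet problem for
$$
u_t=\D u+\frac{c}{|x|^2}\,u, \qquad c>c_{\rm H}(1)=\Big(\frac{N-2}{2}\Big)^2 .
$$
By \cite{BG}, for nontrivial data $u_0\ge0$, the solutions with truncated potentials tend to $+\infty$ everywhere as the truncation is removed. For other treatments of this phenomenon, see \cite{CM,GGKR}. The positivity assumption on the data was relaxed in \cite{Gal}. Explosive modes of the regularized potential $c/(\e^2+|x|^2)$ also appear, in connection with control theory, in \cite{Erv}.

\subsection{Galaktionov--Kamotski (2010): higher-order equations with data of any sign}

The Maximum Principle is lost for
\begin{equation}\label{model}
u_t=-(-\D)^m u+\frac{c}{\e^{2m}+|x|^{2m}}\,u, \qquad N>2m,\quad c>c_{\rm H}(m),
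\end{equation}
when $m\ge2$. Here $c_{\rm H}(m)$ is the Hardy--Rellich constant. Galaktionov and Kamotski \cite{GK} traced the divergence to a positive eigenvalue $\Lambda$ of a limiting operator in $\ren$. Their main result, \cite[Theorem~2.1]{GK}, covers general potentials $\e^{-2m}q(x/\e)$.

Their proof, the only one we know of, is spectral. The solution is expanded in Dirichlet eigenfunctions of the regularized operator, and the limiting eigenfunction is cut off near $\partial\Omega$. A lemma on approximate eigenfunctions, of Vishik--Lyusternik type \cite{VL}, is then quoted. It places Dirichlet eigenvalues in an exponentially short interval around $\Lambda\e^{-2m}$, and approximates the limiting eigenfunction by a combination of the corresponding modes. Finally, the Fourier coefficients of the data in this cluster are bounded from below.

\subsection{Main simplification: a dichotomy in place of spectral analysis}

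We dispense with the expansion, the cluster, and the lemma on approximate eigenfunctions. Divide the solution by its expected growth factor, $w=\ee^{-\Lambda t/\e^{2m}}u_\e$, and fix $t>0$. If $\|w(t)\|\ge\|w(0)\|$, the expected growth has taken place. If not, convexity of $\|w\|^2$ keeps $w$ bounded on the whole of $[0,t]$. Then the product of $w$ with the cut-off eigenfunction is almost conserved, and this again bounds $\|w(t)\|$ from below.

The limiting operator, the hypothesis on it, and the cut-off eigenfunction are taken from \cite{GK}. Testing an equation against an eigenfunction is Kaplan's method \cite{Kap}. The convexity is an elementary form of the logarithmic convexity of Agmon and Nirenberg \cite{AN}. Conjugation by an exponential weight, used in Lemma~\ref{Le}, is also classical; cf.\ \cite{CT}. Our contribution is to combine these in the above dichotomy.

\subsection{Layout of the paper}

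Section~\ref{S2} contains the theorem and its complete proof. Section~\ref{S3}, which that proof does not use, treats the two particular classes of data singled out in \cite{GK}. They require side conditions that are not stated there, and we show by examples that these cannot be omitted.

\section{General divergence theorem}\label{S2}

\subsection{The problem and the main estimate}

Let $m\ge1$, let $\Omega\subset\ren$ be a smooth bounded domain with $0\in\Omega$, and put $\rho={\rm dist}(0,\partial\Omega)$. Let $q$ be a bounded smooth real function on $\ren$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of real $L^2(\Omega)$. For $0<\e\le1$, let $u_\e$ solve
\begin{equation}\label{eq}
u_t=\BB_\e u\equiv-(-\D)^m u+\e^{-2m}q(x/\e)\,u \quad\mbox{in}\quad\Omega\times\mathbb{R}_+,
\end{equation}
with zero Dirichlet conditions and data $u_\e(0)=u_{0\e}\in L^2(\Omega)$.

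The operator $\BB_\e$ is symmetric on $\mathcal D=H^{2m}(\Omega)\cap H^m_0(\Omega)$, by integration by parts. The solution has the usual regularity \cite[\S\,7.2]{Pazy},
$$
u_\e\in C([0,\infty);L^2(\Omega))\cap C^1((0,\infty);\mathcal D).
$$
Nothing else about the Dirichlet problem will be used. The assumptions are those of \cite[\S\,2.1]{GK}, with exponential decay required only in $L^2$.

\smallskip

\noindent{\bf Hypothesis (P):} {\em There are $\Lambda>0$, $a>0$, and a function $U$ with $\|U\|_{L^2(\ren)}=1$ such that
\begin{equation}\label{U}
\BB U\equiv-(-\D)^mU+qU=\Lambda U \ \ \mbox{in}\ \ \ren, \qquad \ee^{a|y|}U\in L^2(\ren).
\end{equation}
Moreover, for some $P>0$ and all small $\e$,}
\begin{gather}
\|u_{0\e}\|\le\e^{-P}, \label{size}\\
|\langle u_{0\e},U(\cdot/\e)\rangle|\ge\e^{P}. \label{overlap}
\end{gather}

Set $U_\e(x)=\e^{-N/2}U(x/\e)$, so that $\|U_\e\|_{L^2(\ren)}=1$.

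\begin{theorem}\label{Th}
Assume Hypothesis {\bf (P)}, and fix $t>0$ and $C\in(0,\Lambda)$. Then, for all sufficiently small $\e$,
\begin{equation}\label{main}
\|u_\e(t)\|\ \ge\ \tfrac12\,|\langle u_{0\e},U_\e\rangle|\;\ee^{\Lambda t/\e^{2m}}\ \ge\ \ee^{Ct/\e^{2m}}.
\end{equation}
In particular, $\{u_\e(t)\}$ diverges in $L^2(\Omega)$ as $\e\to0$.
\end{theorem}

This is \cite[Theorem~2.1]{GK}, where $C>0$ is left unspecified. The inequality $c>c_{\rm H}(m)$, also listed there, is not needed once {\bf (P)} is assumed.

\subsection{Proof of Theorem \ref{Th}}

Below, $K$ stands for constants independent of $\e$, $t$, and the data. We use the routine fact that derivatives of $U$ decay as fast as $U$; it is proved in \S\,\ref{SLe}.

\begin{lemma}\label{Le}
If \eqref{U} holds, then $\ee^{a|y|}D^\alpha U\in L^2(\ren)$ for $|\alpha|\le2m$.
\end{lemma}

Put $L=\Lambda\e^{-2m}-\BB_\e$ and $w(t)=\ee^{-\Lambda t/\e^{2m}}u_\e(t)$. Then
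$$
w_t=-Lw,\qquad w(0)=u_{0\e},\qquad LU_\e=0 \ \ \mbox{in}\ \ \Omega .
$$

\noindent\underline{\sc Test function.}
Fix $r\in(0,\rho)$ and $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le r$. Then $V=\chi U_\e\in\mathcal D$ and $\|V\|\le1$. Both $U_\e-V$ and $LV=[(-\D)^m,\chi]U_\e$ vanish for $|x|<r$. Both are combinations of derivatives of $U_\e$ of order less than $2m$, with bounded coefficients independent of $\e$. So Lemma~\ref{Le} gives
\begin{equation}\label{tail}
\|U_\e-V\|+\|LV\|\le K\e^{-2m}\ee^{-ar/\e}.
\end{equation}

\noindent\underline{\sc Dichotomy.}
We claim that
\begin{equation}\label{key}
\|w(t)\|\ \ge\ |\langle w(0),V\rangle|-t\,\|w(0)\|\,\|LV\| .
\end{equation}
If $\|w(t)\|\ge\|w(0)\|$, this follows from the Cauchy--Schwarz inequality. Suppose that $\|w(t)\|<\|w(0)\|$. As $L$ is symmetric on $\mathcal D$,
\begin{equation}\label{conv}
\frac{\rm d}{{\rm d}s}\|w\|^2=-2\langle Lw,w\rangle,\qquad
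\frac{{\rm d}^2}{{\rm d}s^2}\|w\|^2=4\|Lw\|^2\ge0 \qquad (s>0).
\end{equation}
Thus $\|w(s)\|^2$ is convex, and so $\|w(s)\|\le\|w(0)\|$ on $[0,t]$. Consequently,
$$
\Big|\frac{\rm d}{{\rm d}s}\langle w,V\rangle\Big|=|\langle w,LV\rangle|\le\|w(0)\|\,\|LV\| \qquad (0<s<t).
$$
Integrating over $(0,t)$ and using $|\langle w(t),V\rangle|\le\|w(t)\|$, we get \eqref{key}.

\smallskip

\noindent\underline{\sc Conclusion.}
By \eqref{tail} and \eqref{key},
\begin{equation}\label{final}
\ee^{-\Lambda t/\e^{2m}}\|u_\e(t)\|\ \ge\ |\langle u_{0\e},U_\e\rangle|-K(1+t)\,\e^{-2m}\ee^{-ar/\e}\,\|u_{0\e}\| .
\end{equation}
The first term on the right is at least $\e^P$ by \eqref{overlap}, and the second is exponentially small by \eqref{size}. This gives the first inequality in \eqref{main}. The second holds because $\e^P\ee^{(\Lambda-C)t/\e^{2m}}\to\infty$. \qed

\subsection{On optimality of the rate}

Suppose that $\Lambda$ is the top of the spectrum of $\BB$. Extending functions in $\mathcal D$ by zero, we see that $L\ge0$. The first identity in \eqref{conv} then gives
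$$
\|u_\e(t)\|\le\ee^{\Lambda t/\e^{2m}}\|u_{0\e}\|.
$$
Hence the two bounds on $\|u_\e(t)\|$ agree up to a power of $\e$, and no $C>\Lambda$ is admissible in \eqref{main}.

\subsection{Exponentially small projections of the data}\label{Sweak}

Theorem~\ref{Th} remains true if \eqref{overlap} is weakened to
\begin{equation}\label{weak}
|\langle u_{0\e},U(\cdot/\e)\rangle|\ge\ee^{-b/\e}\quad\mbox{for some}\quad 0<b<a\rho .
\end{equation}
Indeed, take $r\in(b/a,\rho)$ in \eqref{final}, and note that $\ee^{-b/\e}\ee^{(\Lambda-C)t/\e^{2m}}\to\infty$ since $2m>1$. This contains the condition $b<a$ of \cite[\S\,2.4]{GK} when $\rho\ge1$. For small domains, the dependence on $\rho$ is unavoidable; see \S\,\ref{Sex}.

\subsection{Proof of Lemma \ref{Le}}\label{SLe}

Let $\omega=\exp(a\sqrt{1+|y|^2})$ and $f=\omega U\in L^2(\ren)$. By Leibniz's rule, $\omega(-\D)^m\omega^{-1}=(-\D)^m+R$, where $R$ has order at most $2m-1$ and its coefficients are bounded with all their derivatives. So \eqref{U} becomes
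$$
\big(1+(-\D)^m\big)f=(1+q-\Lambda)f-Rf .
$$
If $f\in H^k(\ren)$ with $0\le k<2m$, the right-hand side lies in $H^{k+1-2m}(\ren)$. Dividing its Fourier transform by $1+|\xi|^{2m}$ gives $f\in H^{k+1}(\ren)$. By induction, $f\in H^{2m}(\ren)$, and it remains to differentiate $U=\omega^{-1}f$. \qed

\section{Particular initial data: sufficient conditions and counterexamples}\label{S3}

\subsection{Data with a rescaled limit, and concentrated data}

Write $v_\e(y)=u_{0\e}(\e y)$, extended by zero to $\ren$. The following are the cases (i) and (ii) of Hypothesis (P) in \cite{GK}.

\begin{proposition}\label{Pr}
Assume \eqref{U} and \eqref{size}. Then \eqref{main} holds in each of the following cases.

{\rm (i)} $v_\e\to v_0$ a.e.\ or in $L^2_{\rm loc}(\ren)$, $\int v_0U\dd y\ne0$, and
\begin{equation}\label{side1}
\ee^{-a|y|}v_\e \ \ \mbox{is bounded in}\ \ L^2(\ren) \ \ \mbox{as}\ \ \e\to0.
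\end{equation}

{\rm (ii)} $u_{0\e}$ is supported in $\{|x|\le\sigma_\e\}$ with $\sigma_\e/\e\to0$, $\int u_{0\e}\dd x\ge\e^P$, $U(0)\ne0$, and
\begin{equation}\label{side2}
\textstyle \int|u_{0\e}|\dd x=O\big(\int u_{0\e}\dd x\big).
\end{equation}
\end{proposition}

\noindent{\em Proof.} It suffices to check \eqref{overlap}, possibly with a larger $P$. In case (i), $\ee^{-a|y|}v_\e$ converges weakly in $L^2(\ren)$ to $\ee^{-a|y|}v_0$. Pairing with $\ee^{a|y|}U$ gives
$$
\textstyle \langle u_{0\e},U(\cdot/\e)\rangle=\e^N\int v_\e U\dd y=\e^N\big(\int v_0U\dd y+o(1)\big).
$$
In case (ii), $U$ is continuous, since $q$ is smooth. So \eqref{side2} gives
$$
\textstyle \langle u_{0\e},U(\cdot/\e)\rangle=(U(0)+o(1))\int u_{0\e}\dd x. \qquad\qed
$$

Condition \eqref{side2} is automatic for nonnegative data. Condition \eqref{side1} holds whenever the data are uniformly bounded in a fixed ball $\{|x|<\delta\}$, because then
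$$
\|\ee^{-a|y|}v_\e\|^2_{L^2(\ren)}\le O(1)+\e^{-N}\ee^{-2a\delta/\e}\|u_{0\e}\|^2=O(1).
$$
In particular, if $U$ has nonzero mean, divergence occurs for every fixed $u_0\in L^2(\Omega)$ that is continuous at the origin with $u_0(0)\ne0$.

The model \eqref{model} corresponds to $q=c/(1+|y|^{2m})$, for which eigenfunctions satisfying \eqref{U} are provided by \cite[Proposition~3.1]{GK}. Case (i) then gives \cite[Theorem~3.1]{GK}, under \eqref{size} and \eqref{side1}. We do not address the question raised there of whether one of these eigenfunctions has nonzero mean when $m\ge2$.

\subsection{On the need for the side conditions}\label{Sex}

Conditions \eqref{side1}, \eqref{side2} and the factor $\rho$ in \eqref{weak} are not written in \cite{GK}, whose proof uses cases (i) and (ii) only through \eqref{overlap}. None of the three can simply be deleted, even for \eqref{model} with $m=1$. In that case the first eigenfunction $U$ is positive, so $\int U\dd y\neq0$ and $U(0)\ne0$. Put $\Omega_\e=\Omega/\e$.

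\smallskip

\noindent\underline{\sc Conditions \eqref{side1} and \eqref{side2}.}
Fix an integer $k\ge1$ and a number $\gamma\in(0,1/k)$ outside the spectrum of $\BB$. Let $E$ be the finite-dimensional span of the eigenfunctions of $\BB$ with eigenvalues above $\gamma$. Let $E_\e$ be the analogous space for the Dirichlet problem in $\Omega_\e$. By the min--max principle and the density of $C_0^\infty$ in $H^1(\ren)$, for small $\e$ the space $E_\e$ has a basis converging in $L^2$ to a basis of $E$.

The elements of $E$ are real analytic and decay at infinity. Hence a basis of $E$, together with the constant $1$, is linearly independent on any ball $G$. Fix a compactly supported $f\in L^2(\ren)$. Inverting the Gram matrix on $G$, we find functions $g_\e$ supported in $\overline G$, and bounded in $L^2$ as $\e\to0$, such that
$$
\textstyle \int g_\e\dd y=0,\qquad v_\e=f+g_\e\perp E_\e .
$$
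For these data, $\|u_\e(t)\|\le\ee^{t/(k\e^2)}\|u_{0\e}\|$.

For case (i), let $f$ be the indicator of $\{|y|<k\}$, and take $G$ outside this ball. For case (ii), take $G=\{|y|<1/k\}$, and let $f$ be its indicator. Now let $k=k(\e)\to\infty$ so slowly that $\|v_\e\|_{L^2}\le1/\e$ and $\int f\dd y\ge\e$. The data satisfy \eqref{size} and all the assumptions of the respective case except \eqref{side1} or \eqref{side2}; in case (i), $v_0\equiv1$. Yet the bound $\|u_\e(t)\|\ge\ee^{Ct/\e^2}$ fails for every $C>0$.

\smallskip

\noindent\underline{\sc The factor $\rho$.}
Let $\Omega=\{|x|<\rho\}$. Let $z$ be the orthogonal projection of $U|_{\Omega_\e}$ onto the span of the Dirichlet eigenfunctions with positive eigenvalues, and put $v=U-z$ in $\Omega_\e$. In what follows $\e$ is small and $K$ is also independent of $\rho$.

Since $\int|\nabla z|^2\le c\int z^2\le c$, we have $\|v\|_{H^1(\Omega_\e)}\le K$. On $\partial\Omega_\e$, Harnack's inequality gives $v=U\ge\ee^{-K\rho/\e}$. The trace inequality
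$$
\|v\|^2_{L^2(\partial\Omega_\e)}\le K\|v\|_{L^2(\Omega_\e)}\|v\|_{H^1(\Omega_\e)}
$$
then yields $\|v\|_{L^2(\Omega_\e)}\ge\ee^{-K\rho/\e}$, with a larger $K$. For the data $v_\e=v/\|v\|_{L^2(\Omega_\e)}$, we obtain
$$
\langle u_{0\e},U(\cdot/\e)\rangle=\e^N\|v\|_{L^2(\Omega_\e)}\ge\e^N\ee^{-K\rho/\e},
\qquad \|u_\e(t)\|\le\|u_{0\e}\|=\e^{N/2}.
$$
So no bound on $b$ that is independent of the domain can replace $b<a\rho$ in \eqref{weak}.

\begin{thebibliography}{99}

\bibitem{AN} S.~Agmon and L.~Nirenberg, {\em Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math., {\bf 16} (1963), 121--239.

\bibitem{BG} P.~Baras and J.A.~Goldstein, {\em The heat equation with a singular potential}, Trans. Amer. Math. Soc., {\bf 284} (1984), 121--139.

\bibitem{CM} X.~Cabr\'e and Y.~Martel, {\em Existence versus explosion instantan\'ee pour des \'equations de la chaleur lin\'eaires avec potentiel singulier}, C. R. Acad. Sci. Paris S\'er. I Math., {\bf 329} (1999), 973--978.

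\bibitem{CT} J.M.~Combes and L.~Thomas, {\em Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys., {\bf 34} (1973), 251--270.

\bibitem{Erv} S.~Ervedoza, {\em Control and stabilization properties for a singular heat equation with an inverse-square potential}, Comm. Partial Differential Equations, {\bf 33} (2008), 1996--2019.

\bibitem{Gal} V.A.~Galaktionov, {\em On nonexistence of Baras--Goldstein type without positivity assumptions for singular linear and nonlinear parabolic equations}, Trudy Mat. Inst. Steklova, {\bf 260} (2008), 130--150.

\bibitem{GK} V.A.~Galaktionov and I.V.~Kamotski, {\em On nonexistence of Baras--Goldstein type for higher-order parabolic equations with singular potentials}, Trans. Amer. Math. Soc., {\bf 362} (2010), 4117--4136. Statement numbers refer to arXiv:0901.4171.

\bibitem{GGKR} G.R.~Goldstein, J.A.~Goldstein, \.I.~K\"ombe, and A.~Rhandi, {\em Scaling and instantaneous blow up}, Quaest. Math., {\bf 47} (2024), suppl.~1, 169--177.

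\bibitem{Kap} S.~Kaplan, {\em On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math., {\bf 16} (1963), 305--330.

\bibitem{Pazy} A.~Pazy, Semigroups of Linear Operators and Applications to Partial Differential Equations, Springer-Verlag, New York, 1983.

\bibitem{VL} M.I.~Vishik and L.A.~Lyusternik, {\em Regular degeneration and boundary layer for linear differential equations with small parameter}, Uspekhi Mat. Nauk, {\bf 12} (1957), no.~5, 3--122.

\end{thebibliography}

\end{document}
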